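# A short proof of Katthän's theorem on the holes of an affine monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katthän proved that the holes of an affine monoid, and more generally the degrees of a monomial subquotient, have a unique irredundant decomposition into cosets of face lattices. Each face occurs as often as the multiplicity of its prime ideal. We give a short proof of the full theorem. Existence is a one-paragraph induction, and uniqueness is one application of the pigeonhole principle. Neither uses commutative algebra or convex geometry. The multiplicities then follow from a rank count.

## 1. The theorem

Let $Q=\mathbb NE$ be the monoid generated by a finite set $E\subset\mathbb Z^d$, where $0\in\mathbb N$. We allow $Q$ to have nonzero units. A *face* of $Q$ is a submonoid $F$ such that $a,b\in Q$ and $a+b\in F$ imply $a,b\in F$.

Let $k$ be a field and $R=k[Q]$. The graded primes of $R$ are the ideals $\mathfrak p_F=(x^a: a\in Q\setminus F)$, for $F$ a face. Let $U\subseteq M\subseteq k[\mathbb ZQ]$ be finitely generated $\mathbb ZQ$-graded $R$-modules, and put $N=M/U$. Write $A$ and $B$ for the sets of exponents of the monomials in $M$ and $U$. Then

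$$B\subseteq A\subseteq \mathbb ZQ,\qquad B+Q\subseteq B,\qquad A=A_0+Q\ \text{ with } A_0 \text{ finite}. \tag{1}$$

The set of degrees of $N$ is $H=A\setminus B$.

We use the following terms.

- An *$F$-flat*, or just a *flat*, is a coset $q+\mathbb ZF$, with $q\in\mathbb ZQ$ and $F$ a face.
- A flat is *clear* if it is disjoint from $B$.
- A *family* is a maximal clear flat that meets $A$.
- A *decomposition* is a finite set $\mathcal D$ of flats such that $H=\bigcup_{C\in\mathcal D}(C\cap A)$. It is *irredundant* if no flat can be omitted.

**Theorem.**

**(a)** *There is a decomposition consisting of families.*

**(b)** *Every decomposition contains every family. Hence the families are finite in number and form the unique irredundant decomposition.*

**(c)** *For every face $F$, the number of families that are $F$-flats equals the multiplicity of $\mathfrak p_F$ on $N$. The associated primes of $N$ are exactly the $\mathfrak p_F$ for which this number is positive.*

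Thus, if $r_F$ denotes the multiplicity of $\mathfrak p_F$, there is a unique irredundant expression

$$H=\bigcup_{\mathfrak p_F\in\operatorname{Ass}N}\ \bigcup_{i=1}^{r_F}\ (q_{F,i}+\mathbb ZF)\cap A,$$

and the $q_{F,i}$ can be taken in $A$. This is Katthän's theorem [K, Theorem 3.1].

For the holes of $Q$, take $B=Q$ and $A=\overline Q=\mathbb ZQ\cap\mathbb R_+Q$. Condition (1) holds with $A_0$ the finite set of points of $\mathbb ZQ$ of the form $\sum_{e\in E}\lambda_e e$ with $0\le\lambda_e<1$. We obtain the unique irredundant decomposition

$$\overline Q\setminus Q=\bigcup_i\,(q_i+\mathbb ZF_i)\cap\mathbb R_+Q,\qquad q_i\in\overline Q.$$

For example, if $Q=\{0,2,3,4,\dots\}^2$, the families are $\{1\}\times\mathbb Z$ and $\mathbb Z\times\{1\}$.

## 2. Previous work and what is new

Bruns and Gubeladze [BG, Proposition 2.35] write the holes as a finite disjoint union of translates of faces. Hemmecke, Takemura and Yoshida [HTY] use monomial ideals to compute a finite description by translated monoids. Neither description is unique. Cosets of face lattices also appear in work on differential operators [ST, §3].

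For $A=Q=\mathbb N^d$, the families correspond to the standard pairs of Sturmfels, Trung and Vogel [STV]. Matusevich and Yu [MY1] treat the case $A=Q$ with $Q$ pointed. They show that overlap classes of standard pairs count multiplicities, and they deduce finiteness from this. In [MY2] they extend standard pairs to graded modules.

The simplest proof of the full theorem that I know is Katthän's [K, §3]. It constructs the flats from graded composition series of the modules $H^0_{\mathfrak p}(N_{(\mathfrak p)})$. It shows that they decompose $H$ by using minimal primes of annihilators and by comparing $N$ with its homogeneous localizations. Uniqueness requires a lemma on covering cones by subspaces, a lattice version of that lemma, and a second argument with minimal primes.

What is new here is the proof. We define the families directly by maximality, in the spirit of standard pairs, and test whether a flat is clear on a single ray. This simplifies each part.

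- **Existence and finiteness** follow directly from (1). They use no associated primes, localization or filtration, and they do not invoke the Hilbert basis theorem or Dickson's lemma.
- **Uniqueness** needs neither of the two covering lemmas, nor the argument with minimal primes.
- **Multiplicities** are computed as a sum of ranks, each $0$ or $1$. This is the only part in which rings appear.

Two devices are borrowed. The splitting in part (a) is the classical one for the complement of a monomial ideal; compare [CLO, Chapter 9, §2]. The pigeonhole principle along a ray occurs in [K, Lemma 3.4], where a generic direction must first be found. Here the sum of the generators of the face serves as the direction.

## 3. Existence and uniqueness

Write $u\le v$ if $v-u\in Q$. By (1), if $u\in B$ and $u\le v$, then $v\in B$. For $f\in Q$, put

$$\langle f\rangle=\{a\in Q: a\le mf\text{ for some }m\in\mathbb N\}.$$

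By the definition of a face, $\langle f\rangle$ is the smallest face containing $f$.

Every face $F$ is generated by $E\cap F$. So there are finitely many faces, and $F=\langle f\rangle$ when $f$ is the sum of the elements of $E\cap F$. Also $Q\cap\mathbb ZF=F$: if $a\in Q$ equals $b-c$ with $b,c\in F$, then $a+c\in F$, so $a\in F$. In particular, a flat determines its face, and an inclusion of flats gives an inclusion of their faces.

**Ray test.** *The flat $q+\mathbb Z\langle f\rangle$ meets $B$ if and only if the ray $q+\mathbb Nf$ meets $B$.*

Indeed, the ray lies in the flat. Conversely, a point of the flat has the form $q+a-b$ with $a,b\in\langle f\rangle$, and $q+a-b\le q+a\le q+mf$ for some $m$.

**Proof of (a).** We show by induction on $|S|$ that, for all $S\subseteq E$ and $q\in\mathbb ZQ$, finitely many clear flats cover $(q+\mathbb NS)\setminus B$. Let $f=\sum_{s\in S}s$. If the ray $q+\mathbb Nf$ misses $B$, then the flat $q+\mathbb Z\langle f\rangle$ is clear, and it contains $q+\mathbb NS$. Otherwise $q+mf\in B$ for some $m$. Then $q+\sum_{s\in S} n_s s\in B$ whenever all $n_s\ge m$, so

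$$(q+\mathbb NS)\setminus B\ \subseteq\ \bigcup_{s\in S}\ \bigcup_{0\le j<m}\bigl(q+js+\mathbb N(S\setminus\{s\})\bigr).$$

The induction hypothesis applies to each set on the right. For $S=\varnothing$ both sides are empty, so the base case is included.

Taking $S=E$ and letting $q$ run over $A_0$, we cover $H$ by finitely many clear flats. Discard those that miss $A$, and enlarge the others to maximal clear flats. This is possible because only finitely many flats pass through a given point. The resulting families cover $H$. Since they are clear, their intersections with $A$ lie in $H$. ∎

**Proof of (b).** Let $\mathcal D$ be a decomposition. Its flats are clear, since $B\subseteq A$. Let $C=q+\mathbb Z\langle f\rangle$ be a family, with $q\in A$. The ray $q+\mathbb Nf$ lies in $C\cap A\subseteq H$. By the pigeonhole principle, some $D\in\mathcal D$ contains $q+mf$ and $q+nf$ with $m<n$. If $G$ is the face of $D$, then $(n-m)f\in Q\cap\mathbb ZG=G$, so $f\in G$. Hence $C\subseteq q+\mathbb ZG=D$, and $C=D$ by maximality.

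So the decomposition in (a) consists of all the families, and it is contained in every decomposition. It is therefore the unique irredundant one. ∎

## 4. Multiplicities

For a prime $\mathfrak p$ of $R$, let $P\subseteq N$ be the submodule of elements killed by a power of $\mathfrak p$. The *multiplicity* of $\mathfrak p$ on $N$ is the length of $P_{\mathfrak p}$ over $R_{\mathfrak p}$. We use two textbook facts, both implicit in the statement of Katthän's theorem.

- The multiplicity is positive exactly when $\mathfrak p\in\operatorname{Ass}N$ [E, §3.6].
- Associated primes of a graded module are graded [BH, Lemma 1.5.6, applied to each coordinate of $\mathbb Z^d$].

By these facts, the second sentence of (c) follows from the first.

**Proof of (c).** Fix a face $F=\langle f\rangle$ and let $\mathfrak p=\mathfrak p_F$. This ideal is generated by the finitely many $x^e$ with $e\in E\setminus F$. A monomial kills an element of $N$ exactly when it kills each of its terms. So $P$ has the $k$-basis $\{x^h:h\in T\}$, where

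$$T=\{h\in H:\ h+\mathbb Ne\text{ meets }B\text{ for every }e\in E\setminus F\}.$$

*Step 1. A clear $F$-flat $C$ is a family if and only if it meets $T$.*

Let $h\in C\cap T$. Any strictly larger flat contains $h+\mathbb Ne$ for some $e\in E\setminus F$, so it is not clear. Thus $C$ is a family.

Conversely, let $C$ be a family and $q\in C\cap A$. For $e\in E\setminus F$, the flat $q+\mathbb Z\langle f+e\rangle$ strictly contains $C$, so it meets $B$. By the ray test, $q+mf+me\in B$ for all large $m$. Choosing one $m$ that works for every $e$ gives $q+mf\in C\cap T$.

*Step 2. The number of families that are $F$-flats is the rank of $P$ over the subring $k[F]\subseteq R$.*

As a $k[F]$-module, $P=\bigoplus_C P_C$, where $C$ runs over the $F$-flats and $P_C$ is spanned by the $x^h$ with $h\in C\cap T$. If $C$ meets $B$, the ray test shows that each such $x^h$ is killed by a power of $x^f$. Then $P_C$ has rank $0$. If $C=q+\mathbb ZF$ is clear, then $P_C$ embeds in $x^qk[\mathbb ZF]$, which is torsion-free of rank $1$. Then $P_C$ has rank $1$ if $C$ meets $T$, and is zero otherwise. By Step 1, each family contributes $1$ to the rank, and every other flat contributes $0$.

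*Step 3. This rank is the multiplicity.*

Since $R$ is Noetherian, $P$ is finitely generated, so the chain $P\supseteq\mathfrak pP\supseteq\mathfrak p^2P\supseteq\cdots$ reaches $0$. Each successive quotient $W$ is a module over $R/\mathfrak p\cong k[F]$. The residue field $K$ of $R_{\mathfrak p}$ is the fraction field of $k[F]$, so

$$\operatorname{length}_{R_{\mathfrak p}}W_{\mathfrak p}=\dim_K\bigl(W\otimes_{k[F]}K\bigr)=\operatorname{rank}_{k[F]}W.$$

Length and rank are additive, so $\operatorname{length}_{R_{\mathfrak p}}P_{\mathfrak p}=\operatorname{rank}_{k[F]}P$. ∎

**Remark.** Katthän computes the multiplicity as a graded length after homogeneous localization. This is the same number: repeat Step 3 with $K$ replaced by $k[\mathbb ZF]$, over which every graded module is free.
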